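\documentclass[12pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Pb}{\bar{\Phi}}
\begin{document}
\title{A square-root law for lead genetic variants, and frequentist tests of colocalization that need no genetic correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colocalization analyses are usually run in the hope of showing that two traits share a causal variant. Bayesian evidence for this conclusion depends on priors, and proportional tests can only fail to reject it. Frequentist calibration is complicated by variant selection and by mis-measured genetic correlations. We show that one inequality resolves both complications when each trait has at most one causal variant. The probability that the squared $z$-score of some non-causal variant exceeds all others by $x$ is at most $e^{-x/4}+3e^{-3x/8}$, whatever the number of variants, their correlations and the effect size. The worst case is at least $e^{-x/4}$. A likelihood ratio of $K$ in favour of a selected variant therefore corresponds to a worst-case error rate of about $K^{-1/2}$. We use this law to construct \textsl{gap-coloc}, which tests both for and against colocalization from the two largest $z$-scores of each trait. We determine the exact exponent of its worst-case false positive rate, which changes at a trait correlation of $1/2$, and show that its power tends to one whenever the lead variants are consistent. We also convert Bayesian colocalization output into p-values, and extend the law to multiple causal variants when genetic correlations are known.
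\end{abstract}

\section{Introduction}

When two traits are associated with the same gene region, an investigator would like to know whether one variant is causal for both, and how often such a claim would be wrong. The second question is difficult. The variant in question is picked from hundreds or thousands because it fits the data best, and the candidates are correlated through linkage disequilibrium (LD). The LD matrix of the study sample is seldom released, and substituting a reference panel can distort inferences \citep{Benner2017}.

The two most common approaches answer different questions. Enumeration methods \citep{Giambartolomei2014,Wallace2021} return a posterior probability of colocalization. Their calibration holds on average over the prior, and need not hold at a given causal variant and effect size; see \citet{Hutchinson2020} for the related issue with credible sets. Proportional methods \citep{Plagnol2009,Wallace2013} take colocalization as the null hypothesis, so they can refute it but cannot establish it. \citet{Patel2024} proposed an approximate conditional adjustment of the proportional test for the selection of lead variants. Their test takes LD and the trait correlation as inputs, and their simulations show how noisy LD can inflate the type I error of proportional tests. Frequentist tests with no colocalization as the null also exist \citep{Chun2017,Deng2020}, and they too use LD.

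In this work we ask what can be guaranteed with no LD information at all. We study the \textsl{gap} between the largest and second largest squared $z$-scores in a region with a single causal variant. Our main result is that
\begin{equation}\label{eq:main}
e^{-x/4}\;\le\;\sup P(\text{the lead variant is not causal and the gap is at least }x)\;\le\;e^{-x/4}+3e^{-3x/8},
\end{equation}
where the supremum is over all numbers of variants, all LD matrices and all effect sizes. The likelihood ratio between the lead variant and the runner-up is $K=e^{x/2}$, so the worst-case error is asymptotically $K^{-1/2}$, with constant one. For two simple hypotheses fixed in advance, the classical bound on misleading evidence is $K^{-1}$ \citep{Royall2000}. Searching over arbitrarily many correlated hypotheses thus costs a square root and no more. The same law holds for maximum likelihood selection from any countable set of normal means.

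The closest earlier guarantees come from rank verification \citep{Gutmann1987,Hung2019}, which \citet{Sood2025} extended to normal vectors with any known covariance. These also avoid a correction for the number of candidates, but they standardize differences of $z$-scores using the correlations. Guarding against all correlations in that way calls for a difference of $3.92$ at the 5\% level. A lead $z$-score of $10$ would then need a runner-up below $6.08$, whereas (\ref{eq:main}) allows $9.28$. The spacing test of \citet{Taylor2016} also uses the correlations, and concerns the hypothesis of no signal. Rules that accept the most likely candidate only when it is far ahead go back to \citet{Forney1968} in coding theory, and square roots of likelihoods appear in risk bounds for model averaging \citep{Leung2006}. To our knowledge, (\ref{eq:main}) is new.

We use (\ref{eq:main}) to obtain finite-sample tests both for and against colocalization, and to give a frequentist reading of enumeration results. All results are analytical, and are proved in Supplementary Information.

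\section{Methods}

\subsection{Summary data and lead variants}

For traits $k=1,2$, consider the linear model $X_k=\alpha_k+\gamma_k'Z+V_k$, where $Z$ is a vector of $J\ge2$ genetic variants. Let $T_k=(T_{k1},\ldots,T_{kJ})'$ collect the $z$-scores from univariable regressions of $X_k$ on each variant. We assume that $T_1$ and $T_2$ are jointly normal with
\begin{equation}\label{eq:model}
T_k\sim N(R\theta_k,R),\qquad cov(T_1,T_2)=\rho R .
\end{equation}
Here $R$ is the correlation matrix of the variants in the study sample, $\theta_{kj}=\sqrt n\,\gamma_{kj}\,sd(Z_j)/sd(V_k)$, and $\rho$ is the correlation of $V_1$ and $V_2$. Non-overlapping samples correspond to $\rho=0$. Given the genotypes, (\ref{eq:model}) is exact for normal errors of known variance, and otherwise it is the usual large-sample approximation. The matrix $R$ may be singular, and no pruning is needed.

Variant $j$ is \textsl{causal} for trait $k$ if $\theta_{kj}\ne0$. Except in Section 3.2.2, we follow \citet{Giambartolomei2014} in allowing at most one causal variant per trait. Then $\theta_k=\lambda_ke_{a_k}$, where $e_a$ is the $a$-th coordinate vector. If trait $k$ has no causal variant, then $\lambda_k=0$ and $a_k$ is arbitrary.

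We say that variant $j$ \textsl{leads by} $x$ for trait $k$ if $T_{kj}^2\ge T_{kl}^2+x$ for every $l\ne j$. The lead variant $\widehat a_k$ maximizes $T_{kj}^2$, and the gap $\Lambda_k$ is the largest amount by which it leads. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\Pb=1-\Phi$, and
\[
\psi(x)=e^{-x/4}+3e^{-3x/8},\qquad \epsilon(x)=P(\chi^2_1\ge x).
\]

\subsection{Tests based on the gap}

The test statistic is $\Lambda=\min(\Lambda_1,\Lambda_2)$. Let $\bar\rho$ be an upper bound on $|\rho|$; the choice $\bar\rho=1$ is always allowed. If $\widehat a_1=\widehat a_2$, we report
\begin{equation}\label{eq:pshared}
p_{\rm shared}(\Lambda)=2\epsilon(\Lambda)+\epsilon(\Lambda)^{(1-\bar\rho)/(1+\bar\rho)}\,\psi(\Lambda),
\end{equation}
and conclude that the common lead variant is causal for both traits when this is at most the nominal level $\nu$. If $\widehat a_1\ne\widehat a_2$, we report
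\[
p_{\rm distinct}(\Lambda)=2\psi(\Lambda),
\]
and reject colocalization when this is at most $\nu$. In all other cases the analysis is inconclusive. We call this procedure \textsl{gap-coloc}. With one causal variant per trait, the null hypothesis of the second test is the proportional colocalization hypothesis of \citet{Patel2024}.

\subsection{Comparisons with Bayesian colocalization tests}

Suppose that all variants have equal prior probability, and equal prior variance for their standardized effects. The approximate Bayes factors of \citet{Wakefield2009} then give posterior probabilities $\pi_{kj}\propto\exp(c_kT_{kj}^2/2)$ that variant $j$ is the causal variant for trait $k$. The shrinkage factor $c_k$ lies in $(0,1]$, where $c_k=1$ is the large-sample limit.

Let $p_1$, $p_2$ and $p_{12}$ be the prior probabilities used by the coloc method, and let PP3 and PP4 be its posterior probabilities of distinct and shared causal variants. Removing the priors from their ratio leaves
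\begin{equation}\label{eq:K}
K_{43}=\frac{p_1p_2}{p_{12}}\cdot\frac{\rm PP4}{\rm PP3}=\frac{\Pi}{1-\Pi},\qquad \Pi=\sum_j\pi_{1j}\pi_{2j},
\end{equation}
where $\Pi$ is the sum of the variant-level colocalization probabilities of \citet{Hormozdiari2016}. Section 3.1.4 turns $K_{43}$ into a p-value.

\section{Results}

\subsection{Single causal variant}

\subsubsection{The square-root law}

\begin{theorem}\label{thm:main}
\textup{(i)} Let $T\sim N(\lambda Re_a,R)$, where $R$ is any $J\times J$ correlation matrix and $\lambda$ is any real number. For every $x>0$,
\[
P(\text{some variant }j\ne a\text{ leads by }x)\le\psi(x).
\]
The supremum of the left side over $J$, $R$ and $\lambda$ is at least $e^{-x/4}$.

\textup{(ii)} Let $Y\sim N(\mu,I)$ in any finite dimension, and fix a countable set of candidate means that contains $\mu$. For every $K>1$, the probability that some candidate other than $\mu$ has likelihood at least $K$ times that of every other candidate is at most $K^{-1/2}+3K^{-3/4}$. Its supremum over dimensions and candidate sets is at least $K^{-1/2}$.
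\end{theorem}

A gap of $13.8$ therefore suffices to name the causal variant at the 5\% level, and no threshold below $4\log20\approx11.98$ works for all regions. The lower bound arises when the causal variant has many close proxies whose departures from it are independent.

The idea behind the upper bound is to compare the event that a variant leads by $x$ with the event that it merely leads. Events of the second kind are disjoint, so their probabilities sum to at most one however many variants there are. The obstacle is that lowering the score of one variant can raise the scores of its competitors. We use log-concavity to show that this effect is substantial only at levels below which the maximum score rarely falls. Those levels are then handled by deleting a suitable set of variants.

\subsubsection{Type I error of the colocalization tests}

\begin{theorem}\label{thm:coloc}
Assume \textup{(\ref{eq:model})} with at most one causal variant per trait, and let $x>0$.

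\textup{(i)} If $|\rho|\le\bar\rho$, the probability that some variant leads by $x$ for both traits without being causal for both is at most $p_{\rm shared}(x)$.

\textup{(ii)} Let $P^*(x,\rho)$ be the supremum of $P(\widehat a_1=\widehat a_2,\ \Lambda\ge x)$ over all $J$, $R$ and effects with no shared causal variant. Then $P^*(x,\rho)\le(10+\tfrac32x)e^{-\eta(\rho)x}$ and $\lim_{x\to\infty}x^{-1}\log P^*(x,\rho)=-\eta(\rho)$, where
\[
\eta(\rho)=\begin{cases}1/2,&|\rho|\le1/2,\\[2pt] 1\big/\big(4-\sqrt{8(1-|\rho|)}\big),&|\rho|>1/2.\end{cases}
\]

\textup{(iii)} If $a_1=a_2$, then $P(\widehat a_1\ne\widehat a_2,\ \Lambda\ge x)\le p_{\rm distinct}(x)$. For every $\rho$, the supremum of this probability is at least $e^{-x/4}$.
\end{theorem}

Parts (i) and (iii) show that both tests in gap-coloc control type I error. Part (ii) identifies when variant selection matters for a claim of colocalization. Up to a trait correlation of $1/2$, the worst-case false positive rate has the same exponent as a single $\chi^2_1$ test. Above $1/2$, shared noise can favour the same non-causal variant in both traits, and the exponent falls continuously to $1/4$. For independent samples a bound of $\chi^2_1$ order is elementary; the difficulty lies in the one-sample setting. For rejecting colocalization, the exponent is $1/4$ even with independent samples.

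\begin{center}
\begin{tabular}{lccccc}
\hline
 & \multicolumn{4}{c}{Shared causal variant} & No colocalization\\
 & $\bar\rho=0$ & $\bar\rho=0.3$ & $\bar\rho=0.5$ & $\bar\rho=1$ & any $\rho$\\
\hline
$\nu=0.05$ & 5.6 & 6.9 & 8.3 & 13.8 & 16.2\\
$\nu=0.01$ & 8.2 & 9.6 & 11.5 & 19.4 & 22.0\\
\hline
\end{tabular}\\[4pt]
\emph{\small Table 1.} \emph{\footnotesize Values of $\Lambda$, rounded up, at which gap-coloc reaches each conclusion. They apply to every number of variants and every LD matrix.}
\end{center}

For comparison, the Bonferroni bound on a false claim of sharing is $J\epsilon(x)$. For the 851 variants in the \textsl{GLP1R} region analysed by \citet{Patel2024}, it gives a 5\% threshold of about $16.1$. The trait correlations assumed in that analysis were at most $0.5$, for which Table 1 gives $8.3$. The Bonferroni bound can be the better one when $J$ or $\nu$ is very small, and the smaller of the two bounds may always be used.

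\subsubsection{Power}

Requiring a fixed gap inflates the chance of missing the causal variant by a factor that does not depend on the region.

\begin{proposition}\label{prop:power}
In the setting of Theorem \ref{thm:main}\textup{(i)},
\[
P(a\text{ does not lead by }x)\le2e^{x/2+\sqrt x}\,P\Big(\max_{j\ne a}T_j^2\ge T_a^2\Big).
\]
\end{proposition}

Consider any sequence of problems in which each trait has one causal variant, with $J$, $R$, $\rho$ and the effects all free to vary. At a fixed level, gap-coloc names the correct variants and reaches the correct conclusion with probability tending to one if and only if $P(\widehat a_k=a_k)\to1$ for both traits, with ties counted as errors.

The need to separate a shared variant from its proxies is not peculiar to our test. Suppose that another variant has correlation $r$ with the shared variant, and that $|\rho|<1$. Giving trait 2 an effect $r\lambda_2$ at that variant instead produces a distribution with no shared variant, at Mahalanobis distance $d=|\lambda_2|\{(1-r^2)/(1-\rho^2)\}^{1/2}$. By the Neyman--Pearson lemma, no level $\nu$ test has power above $\Phi(d+\Phi^{-1}(\nu))$, even when $R$ is known.

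\subsubsection{Frequentist error of posterior odds}

\begin{proposition}\label{prop:bayes}
Assume the setting of Section 2.3.

\textup{(i)} For $K>1$, the probability that $\pi_{kj}/(1-\pi_{kj})\ge K$ for some $j\ne a_k$ is at most $K^{-1/2}+3K^{-3/4}$. When $c_k=1$, its supremum over $J$, $R$ and $\lambda_k$ is at least $K^{-1/2}/8$.

\textup{(ii)} If $K_{43}>1$, then $\widehat a_1=\widehat a_2$ and $\Lambda\ge2\log K_{43}$. Hence $p_{\rm shared}(2\log K_{43})$, taken to be one when $K_{43}\le1$, is a valid p-value for the hypothesis of no shared causal variant.
\end{proposition}

With $p_1=p_2=10^{-4}$, $p_{12}=10^{-5}$ and $\bar\rho=0.3$, a ratio PP4/PP3 of $32{,}000$ is significant at the 5\% level. This is far above customary thresholds, and much of the difference is unavoidable. In a region of two variants in nearly perfect LD, each causal for one trait, $K_{43}$ is close to one and PP4/PP3 is close to $1000$ with high probability.

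\subsection{Near ties and multiple causal variants}

\subsubsection{Near ties}

Often no single variant stands out, but a short list does. Let
$C(x)=\{j:T_j^2>\max_lT_l^2-x\}$, the analogue of the support intervals used in linkage mapping \citep{Lander1989}. Such a list is unlikely to be both short and wrong.

\begin{proposition}\label{prop:ties}
In the setting of Theorem \ref{thm:main}\textup{(i)}, for every integer $m\ge1$,
\[
P\big(a\notin C(x),\ |C(x)|\le m\big)\le e\,m\,\psi(x).
\]
The supremum of the left side is at least $1-(1-e^{-x/4})^m$.
\end{proposition}

If the lists for the two traits are disjoint and each has at most $m$ members, colocalization can thus be rejected at level $2em\psi(x)$.

\subsubsection{Multiple causal variants}

With two causal variants, a non-causal variant that tags both can lead by any amount, so marginal gaps no longer suffice. The law survives for joint fits, which require $R$. For a non-empty set $S$ of variants, let $Q_S=T_S'R_{SS}^{+}T_S$, where $^{+}$ denotes the Moore--Penrose inverse.

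\begin{theorem}\label{thm:multi}
Let $T\sim N(R\theta,R)$. Let $\mathcal M$ be any fixed family of non-empty sets of at most $s$ variants, and suppose that $S_0\in\mathcal M$ contains every causal variant. Put
\[
\mathcal C(x)=\Big\{S\in\mathcal M:Q_S>\max_{S'\in\mathcal M}Q_{S'}-x\Big\}.
\]
For every $x>2s$ and every integer $m\ge1$,
\[
P\big(S_0\notin\mathcal C(x),\ |\mathcal C(x)|\le m\big)\le e\,m\,\Big(\frac{x}{2s}\Big)^{s/2}\psi(x-2s).
\]
\end{theorem}

This is a guarantee for best subset selection that does not involve the number of models, and places no condition on LD or effect sizes. For $s=3$ and $m=1$, a gap of $33$ is enough at the 5\% level. A Bonferroni correction over all triples of 851 variants would need about $46$.

Suppose that both traits have lists of at most $m$ sets, and that some variant belongs to every set on both lists. We may then declare that variant causal for both traits, and the probability of a false declaration is at most twice the bound in Theorem \ref{thm:multi}. The effects on the two traits need not be proportional.

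\section{Discussion}

Variant selection and uncertain LD are usually treated as separate obstacles to frequentist colocalization testing. Under the single causal variant model, the runner-up variant accounts for both. Whenever a region offers enough candidates for a non-causal variant to lead by chance, it also tends to offer a close competitor. Theorem \ref{thm:main} gives the worst case of this phenomenon to first order.

The results have clear limits. They rest on the normal model (\ref{eq:model}), and the causal variants must be among those analysed. The LD-free tests require at most one causal variant per trait. Theorem \ref{thm:multi} lifts that restriction, but needs $R$, and its lists will be long if $\mathcal M$ contains many supersets of the causal set. Our p-values are calibrated to the least favourable LD, and the constant in Proposition \ref{prop:power} is large, so methods that use accurate LD may have more power at moderate signal strength. We have not carried out a simulation study or an empirical analysis.

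Finally, gap-coloc will often be inconclusive when coloc reports a high posterior probability. In such cases the posterior probability may well be a reasonable summary of belief, but it relies on the prior to decide between a shared variant and two neighbouring ones. When gap-coloc does reach a conclusion, its error rate is controlled for every LD pattern and every position and size of the causal effects.

\section*{Supplementary Information}

We use three standard results.
\begin{itemize}
\item \citet{Prekopa1973}: if $f(z,u)$ is log-concave in $(z,u)$, then $\int f(z,u)\,du$ is log-concave in $z$.
\item Gaussian hypercontractivity \citep{Nelson1973}: if $W_1,W_2$ are jointly normal standard vectors with $cov(W_1,W_2)=\rho I$, then $P(W_1\in A,W_2\in B)\le\{P(W_1\in A)P(W_2\in B)\}^{1/(1+|\rho|)}$.
\item Normal extremes \citep{Leadbetter1983}: let $\xi_{(1)}\ge\xi_{(2)}\ge\cdots$ be the ordered values of $N$ independent standard normals, and let $N\Pb(b_N)=1$. For fixed $m$, the variables $b_N(\xi_{(i)}-b_N)$, $i\le m$, converge jointly in distribution to $-\log\Gamma_i$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$.
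\end{itemize}

\subsection*{S1. Two lemmas}

Fix $x>0$, and put $w=e^{-x/8}$, so that $\psi(x)=w^2+3w^3$. Define
\[
h(u)=\max\{w^2,\ w^{5/2}u^{-1/2},\ w^4u^{-1}\},\qquad 0<u\le1 .
\]
We consider pairs $b\ge0$, $\delta>0$ that satisfy
\begin{equation}\label{eq:G}
x\le(b+\delta)^2-(b-\delta)_+^2 .
\end{equation}
The right side is $4b\delta$ if $b\ge\delta$, and $(b+\delta)^2$ otherwise.

\begin{lemma}\label{lem:one}
Assume \textup{(\ref{eq:G})}. Let $q:\mathbb R\to[0,1]$ be log-concave, with $u=\int_{-\infty}^bq\phi>0$. Then
\[
\textup{(a)}\quad q(b+\delta)\phi(b+\delta)\le h(u)\,q(b)\phi(b),\qquad\qquad\textup{(b)}\quad q(b+\delta)\le q(b)/u .
\]
\end{lemma}

\begin{proof}
We may assume $q(b+\delta)>0$. Since $q$ is also positive somewhere to the left of $b$, we have $q(b)>0$. Let $\sigma=\delta^{-1}\log\{q(b+\delta)/q(b)\}$. Log-concavity and $q(b+\delta)\le1$ give
\begin{equation}\label{eq:chord}
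q(z)\le q(b)e^{\sigma(z-b)}\le e^{-\sigma\delta}e^{\sigma(z-b)},\qquad z\le b .
\end{equation}
Part (b) is trivial if $\sigma\le0$. Otherwise (\ref{eq:chord}) gives $u\le q(b)$, which implies (b).

For (a), put $\ell=-\log u\ge0$ and $L=\delta(b+\delta/2-\sigma)$, so that $(q\phi)(b+\delta)=e^{-L}(q\phi)(b)$. We must show that
\[
L\ge x/4\qquad\text{or}\qquad2L+\ell\ge5x/8\qquad\text{or}\qquad L+\ell\ge x/2 .
\]
If $0\le\tau\le\sigma$, we can bound $e^{\sigma(z-b)}$ by $e^{\tau(z-b)}$ in (\ref{eq:chord}), and then integrate this bound against $\phi$ over the whole line. This gives
\begin{equation}\label{eq:ell}
\ell\ge\sigma\delta+\tau b-\tau^2/2 .
\end{equation}
If $\sigma\ge\min(b,\delta)$, take $\tau=\min(b,\delta)$. Then $L+\ell\ge\{(b+\delta)^2-(b-\tau)^2\}/2\ge x/2$ by (\ref{eq:G}).

Suppose now that $\sigma<\min(b,\delta)$. When $\sigma\ge0$, taking $\tau=\sigma$ in (\ref{eq:ell}) gives
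\[
2L+\ell\ge g(\sigma):=2b\delta+\delta^2+\sigma(b-\delta)-\sigma^2/2 .
\]
When $\sigma<0$, we have $2L+\ell\ge g(0)$. If $b\le\delta$, then $g$ is decreasing on $[0,b]$, and
\[
2L+\ell\ge g(b)=\tfrac12\{(b+\delta)^2+\delta^2\}\ge\tfrac58(b+\delta)^2\ge5x/8 .
\]
If $b>\delta$, then $b\delta\ge x/4$. For $\sigma\le\delta/2$ this yields $L\ge x/4$. For $\delta/2<\sigma<\delta$, concavity of $g$ yields
\[
2L+\ell\ge\min\{g(\delta/2),g(\delta)\}=\min\{\tfrac52b\delta+\tfrac38\delta^2,\ 3b\delta-\tfrac12\delta^2\}\ge\tfrac52b\delta\ge5x/8 .\qedhere
\]
\end{proof}

For the second lemma, let $W$ be a standard normal vector. For $i$ in a finite set $\mathcal I$, let $\xi_i=v_i'W$ with $\|v_i\|=1$. Let $b_i:[0,\infty)\to[0,\infty)$ be continuous, strictly increasing, concave, unbounded, and continuously differentiable on $(0,\infty)$. Assume that for every $i$ and $y\ge0$,
\begin{equation}\label{eq:cond}
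b=b_i(y)\quad\text{and}\quad\delta=b_i(y+x)-b_i(y)\quad\text{satisfy (\ref{eq:G})}.
\end{equation}
Define the score $D_i=b_i^{-1}(\xi_i)$ if $\xi_i>b_i(0)$, and $D_i=0$ otherwise. The events
\[
A_i=\{D_i>x,\text{ and }D_i>D_l+x\text{ for all }l\ne i\}
\]
are disjoint.

\begin{lemma}\label{lem:two}
\textup{(a)} $\sum_iP(A_i)\le\psi(x)$.

\textup{(b)} If $w\le0.6$, $0\le\kappa\le1$ and $v=\{\kappa/(1+\kappa)\}^{1/2}$, then
\[
\sum_iE\big[e^{-\kappa\xi_i^2/2};A_i\big]\le4e^{-x/2}+\tfrac34x\,e^{-x/\{4(1-v)\}} .
\]
\end{lemma}

\begin{proof}
Since $\psi(x)>1$ when $w>0.6$, we assume $w\le0.6$ throughout. In particular $x>4$. Condition (\ref{eq:cond}) at $y=0$ gives $b_i(x)\ge\sqrt x$, and so
\begin{equation}\label{eq:single}
P(A_i)\le\Pb(\sqrt x)\le\phi(\sqrt x)/\sqrt x\le w^4/5 .
\end{equation}

\emph{Step 1: high scores.} Let $\mathcal I'\subset\mathcal I$ be non-empty, $M=\max_{i\in\mathcal I'}D_i$, and $F(y)=P(M<y)$. The function $F$ is continuous on $(0,\infty)$. We claim that if $y_0>0$ and $F(y_0)>0$, then
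\begin{equation}\label{eq:high}
\sum_{i\in\mathcal I'}P(A_i,\ D_i>y_0+x)\le\int_{F(y_0)}^1h(u)\,du .
\end{equation}
For $i\in\mathcal I'$ and $y\ge y_0$, let
\[
q_{i,y}(z)=P\big(\xi_l<b_l(y)\text{ for all }l\in\mathcal I'\setminus\{i\}\ \big|\ \xi_i=z\big),
\]
defined by integrating over the component of $W$ orthogonal to $v_i$. The event is a convex set of values of $W$, so $q_{i,y}$ is log-concave by Pr\'ekopa's theorem. Also $\int_{-\infty}^{b_i(y)}q_{i,y}\phi=F(y)$, which does not depend on $i$. Substitute $\xi_i=b_i(y+x)$, and use Lemma \ref{lem:one}(a) together with $b_i'(y+x)\le b_i'(y)$:
\begin{align*}
P(A_i,\ D_i>y_0+x)&\le\int_{y_0}^\infty(q_{i,y}\phi)\big(b_i(y+x)\big)\,b_i'(y+x)\,dy\\
&\le\int_{y_0}^\infty h(F(y))\,(q_{i,y}\phi)\big(b_i(y)\big)\,b_i'(y)\,dy\\
&=E\big[h(F(D_i));\ D_i>y_0,\ D_i>D_l\text{ for all }l\in\mathcal I'\setminus\{i\}\big].
\end{align*}
The events in the last line are disjoint, and $D_i=M$ on each. Their contributions sum to at most $E[h(F(M));M>y_0]$, which equals the right side of (\ref{eq:high}).

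\emph{Step 2: deleting indices.} Because $h$ is not integrable at zero, we need a lower bound on $F(y_0)$. If $\sum_iP(A_i)\le w^4$, both (a) and (b) hold. Otherwise, by continuity, choose $y_0>0$ such that the numbers $f_i=P(A_i,D_i\le y_0+x)$ sum to $w^4$. Let $g_i=P(A_i)-f_i$ and $H=\sum_ig_i$.

Order the indices with $f_i>0$ by increasing $g_i/f_i$. Let $\mathcal S$ be the shortest initial segment with $\sum_{i\in\mathcal S}f_i\ge w^6$. Without its last member, this segment has $\sum f_i<w^6$ and, by the ordering, $\sum g_i\le(H/w^4)\sum f_i$. Applying (\ref{eq:single}) to the last member gives
\begin{equation}\label{eq:deleted}
\sum_{i\in\mathcal S}g_i\le w^2H+w^4/5 .
\end{equation}
Take $\mathcal I'=\mathcal I\setminus\mathcal S$. On each of the disjoint events $A_i\cap\{D_i\le y_0+x\}$ with $i\in\mathcal S$, all scores in $\mathcal I'$ are below $y_0$. Hence $F(y_0)\ge w^6$. By (\ref{eq:deleted}) and (\ref{eq:high}), the latter being unnecessary if $\mathcal I'$ is empty,
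\[
(1-w^2)H\le w^4/5+\int_{w^6}^1h(u)\,du .
\]

\emph{Step 3: evaluation.} The three terms in $h$ are the largest on $[w,1]$, $[w^3,w]$ and $(0,w^3]$ respectively. The integral is therefore $w^2(1-w)(1+2w)+3w^4\log(1/w)$, and
\[
\sum_iP(A_i)=w^4+H\le w^2+w^3\Big[w+\frac1{1+w}+\frac{3w\log(1/w)}{1-w^2}+\frac{w}{5(1-w^2)}\Big].
\]
For $w\le0.6$, the first two terms in the bracket sum to at most $1.225$ and the last is at most $0.1875$. The third is at most $3/2$, because $\log(1/w)\le\sinh\log(1/w)=(1-w^2)/(2w)$. The bracket is below $3$, which proves (a).

\emph{Step 4: the weighted bound.} By (a), $H\le2.8w^2$. The low scores and the deleted indices together have probability at most $w^4+w^2H+w^4/5\le4w^4=4e^{-x/2}$. For the remaining part, write
\[
e^{-\kappa(b+\delta)^2/2}\,\phi(b+\delta)/\phi(b)=e^{-B(b,\delta)},\qquad B(b,\delta)=\tfrac12\{(1+\kappa)(b+\delta)^2-b^2\}.
\]
Since $1+\kappa=1/(1-v^2)$,
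\begin{equation}\label{eq:B}
B(b,\delta)=\frac{v^2b^2+2b\delta+\delta^2}{2(1-v^2)}\ge\frac{b\delta}{1-v},
\end{equation}
with equality when $\delta=vb$. If $b\ge\delta$, then $b\delta\ge x/4$ by (\ref{eq:G}). If $b<\delta$, replacing both by their average lowers $B$ and makes their product at least $x/4$. In either case $B\ge x/\{4(1-v)\}$. Now repeat Step 1 with the weight $e^{-\kappa\xi_i^2/2}$, using Lemma \ref{lem:one}(b) in place of (a). This replaces $h(u)$ by $u^{-1}e^{-x/\{4(1-v)\}}$, and $\int_{w^6}^1du/u=3x/4$.
\end{proof}

The events $A_i$ use strict inequalities. All our upper bounds are continuous in $x$, so it suffices to prove them for strict leads.

\subsection*{S2. Proof of Theorem \ref{thm:main}}

\emph{Upper bound in (i).} Put $r_j=R_{ja}$ and $s_j=(1-r_j^2)^{1/2}$. Variants with $s_j=0$ tie with $a$ and can be ignored. For the others,
\begin{equation}\label{eq:resid}
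T_j=r_jT_a+s_j\xi_j,
\end{equation}
where the $\xi_j$ are jointly normal with mean zero and variance one, and are independent of $T_a$. Condition on $T_a$, and let $t=|T_a|$. Introduce an index $i=(j,\pm)$ for each variant and sign. Then $\pm T_j=rt+s\xi_i$, where $|r|=|r_j|$, $s=s_j$ and $\xi_i=\pm\xi_j$. Take
\[
b_i(y)=\big(\sqrt{t^2+y}-rt\big)/s .
\]
The score $D_i$ equals $T_j^2-t^2$ if $\pm T_j>t$, and is zero otherwise. If $j\ne a$ leads by more than $x$, then $A_i$ occurs for $i=(j,\operatorname{sign}T_j)$.

It remains to check (\ref{eq:cond}). With $z=\sqrt{t^2+y}\ge t$, we have $x=(z+s\delta)^2-z^2$. Also $b\ge z(1-|r|)/s$, that is, $zs\le b(1+|r|)$. Therefore
\[
x\le2b\delta(1+|r|)+(1-r^2)\delta^2=(b+\delta)^2-(b-|r|\delta)^2\le(b+\delta)^2-(b-\delta)_+^2 .
\]
Lemma \ref{lem:two}(a) gives the bound conditionally on $T_a$, and hence unconditionally.

\emph{Upper bound in (ii).} Let $x=2\log K$. For a candidate $\mu_i\ne\mu$, let $d_i=\|\mu_i-\mu\|$ and $\xi_i=(\mu_i-\mu)'(Y-\mu)/d_i$. Twice the log-likelihood ratio of $\mu_i$ to $\mu$ is $2d_i\xi_i-d_i^2$. Take $b_i(y)=(y+d_i^2)/(2d_i)$. Then $x=2d_i\delta\le4b\delta$, which implies (\ref{eq:cond}), so Lemma \ref{lem:two}(a) covers finite candidate sets. Removing candidates only enlarges the remaining events $A_i$. In a countable set, every finite partial sum of the $P(A_i)$ is therefore at most $\psi(x)$.

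\emph{Lower bounds.} Let the causal variant have $N$ proxies of the form (\ref{eq:resid}), with independent $\xi_j$, $s_j=d/\lambda$ and $r_j>0$. This defines an invertible $R$. For fixed $N$ and $d$, as $\lambda\to\infty$,
\begin{equation}\label{eq:star}
T_j^2-T_a^2\to2d\xi_j-d^2,\qquad j=1,\ldots,N .
\end{equation}
The same array arises exactly in (ii), with $\mu=0$ and candidates $de_j$. It is a version of the random energy model of \citet{Derrida1981}.

Choose $d=2(b_N-1)$, so that $2d\xi_j-d^2=2d+2d(\xi_j-b_N)$ and $2d/b_N\to4$. As $N\to\infty$, the $m+1$ largest of these scores, less $2d$, converge to $-4\log\Gamma_i$. Since $d\to\infty$, the causal variant ranks below all of them with probability tending to one. The difference between the first and the $(m+1)$-th converges to $-4\log(\Gamma_1/\Gamma_{m+1})$, and $\Gamma_1/\Gamma_{m+1}$ has the Beta$(1,m)$ distribution. This difference is at least $x$ with limiting probability
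\begin{equation}\label{eq:lower}
1-(1-e^{-x/4})^m .
\end{equation}
Taking $m=1$ completes the proof. \qed

\subsection*{S3. Proof of Theorem \ref{thm:coloc}}

Let $B_{kj}$ be the event that variant $j$ leads by more than $x$ for trait $k$, and let $P_{kj}=P(B_{kj})$. Put $\kappa=(1-|\rho|)/(1+|\rho|)$.

\emph{Part (i).} If $j$ is not causal for trait $k$, then $P_{kj}\le\epsilon(x)$. This is immediate if $\lambda_k=0$. Otherwise it follows from $T_j^2-T_a^2\le\xi_j^2$, which is the Cauchy--Schwarz inequality applied to (\ref{eq:resid}). The variants $a_1$ and $a_2$ thus contribute at most $2\epsilon(x)$ to the error probability.

Write $T_k=R\theta_k+R^{1/2}W_k$ with $cov(W_1,W_2)=\rho I$. By hypercontractivity, the other variants contribute at most
\begin{equation}\label{eq:hyp}
\sum_{j\notin\{a_1,a_2\}}(P_{1j}P_{2j})^{(1+\kappa)/2}.
\end{equation}
This is at most $\epsilon(x)^\kappa\sum_{j\notin\{a_1,a_2\}}(P_{1j}P_{2j})^{1/2}\le\epsilon(x)^\kappa\psi(x)$, by the Cauchy--Schwarz inequality and Theorem \ref{thm:main}. The bound increases with $|\rho|$, which proves (i).

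\emph{Upper bound in (ii).} The bound exceeds one if $w>0.6$, so assume $w\le0.6$. Here $v=\{(1-|\rho|)/2\}^{1/2}$, and $\eta(\rho)=\min[1/2,\,1/\{4(1-v)\}]$. Fix a trait $k$ and a variant $j\ne a_k$ with $P_{kj}>0$. The variable $U=\epsilon(\xi_j^2)$ is uniform on $(0,1)$, and $U\le e^{-\xi_j^2/2}$. Hence
\[
\frac{P_{kj}^{1+\kappa}}{1+\kappa}=\int_0^{P_{kj}}u^\kappa\,du\le E[U^\kappa;B_{kj}]\le E\big[e^{-\kappa\xi_j^2/2};B_{kj}\big].
\]
Sum over $j$, and apply Lemma \ref{lem:two}(b) conditionally on $T_{ka_k}$ as in Section S2. Since $1+\kappa\le2$,
\[
\sum_{j\ne a_k}P_{kj}^{1+\kappa}\le(8+\tfrac32x)e^{-\eta(\rho)x}.
\]
By the inequality of arithmetic and geometric means, (\ref{eq:hyp}) obeys the same bound. Adding $2\epsilon(x)\le2e^{-x/2}$ gives the claim.

\emph{Lower bounds in (ii).} First use (\ref{eq:star}) for trait 1 with $N=1$ and $d=\sqrt x$. Let the single proxy be causal for trait 2, with an effect tending to infinity before $\lambda$ does. This gives $P^*(x,\rho)\ge\Pb(\sqrt x)$, which settles the case $|\rho|\le1/2$.

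For $|\rho|>1/2$, let $a_1$ and $a_2$ be distinct variants in perfect LD, with $N$ common proxies as in (\ref{eq:star}). By continuity, nearly perfect LD would serve equally well. Take $\lambda_1=\lambda$ and $\lambda_2=\lambda\operatorname{sign}\rho$. The limiting scores are $2d\xi_{kj}-d^2$, where the pairs $(\xi_{1j},\xi_{2j})$ are independent across $j$ with correlation $|\rho|$. If $|\rho|=1$, the scores of the two traits coincide, and (\ref{eq:lower}) gives $P^*(x,\rho)\ge e^{-x/4}$.

If $|\rho|<1$, take $b=\{x/(4v)\}^{1/2}$, $\delta=vb$, $d=2b$ and $N=\lfloor1/\{4\Pb(b)\}\rfloor$. A score is negative when $\xi_{kj}<b$, and exceeds $x$ when $\xi_{kj}>b+\delta$. Any $N-1$ proxies have negative scores for both traits with probability at least $1/2$. Hence
\[
P^*(x,\rho)\ge\tfrac12N\,P(\xi_{11}>b+\delta,\ \xi_{21}>b+\delta)=\exp\Big\{\frac{b^2}2-\frac{(b+\delta)^2}{1+|\rho|}+o(x)\Big\},
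\]
where we bounded the probability below by the bivariate normal mass of a unit square at $(b+\delta,b+\delta)$, and above by the tail of $\xi_{11}+\xi_{21}$. The exponent is $-B(b,\delta)+o(x)$. By the equality case of (\ref{eq:B}), this is $-\eta(\rho)x+o(x)$.

\emph{Part (iii).} If $a_1=a_2$ and the lead variants differ, at least one of them differs from $a_1$. The upper bound follows from Theorem \ref{thm:main} and a union bound. For the lower bound, use the construction (\ref{eq:star}) for trait 1. For each fixed $R$ in that construction, let $\lambda_2\to\infty$, so that the shared variant leads by $x$ for trait 2 with probability tending to one. \qed

\subsection*{S4. Proof of Proposition \ref{prop:power}}

If some variant is in perfect LD with $a$, the right side exceeds one. Otherwise condition on $T_a$, and let $t=|T_a|$. After changing the signs of some variants, $T_j=r_jt+s_j\xi_j$ with $0\le r_j<1$ for all $j\ne a$. Remove any duplicates, and put
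\[
S(z)=P\Big(\max_{j\ne a}T_j>z\Big),\qquad s=\min_{j\ne a}s_j .
\]
The conditional probability on the right side of the proposition is at least $S(t)$. Since $-T_j\le r_jt-s_j\xi_j$ and $\xi$ is symmetric, $P(\max_{j\ne a}|T_j|>z)\le2S(z)$. We will use the standard bound $\phi(b)/\Pb(b)\le b_++1$.

Suppose first that $ts<\sqrt x$. The variant attaining $s$ gives
\[
S(t)\ge\Pb(ts)\ge\Pb(\sqrt x)\ge\tfrac12e^{-x/2-\sqrt x},
\]
and the conditional form of the claim is trivial.

Suppose next that $ts\ge\sqrt x$, so that $t^2\ge x$. For $0\le z\le t$, let $b_j=(z-r_jt)/s_j$, and let $q_j$ be the probability that $T_l<z$ for all $l\ne j,a$, given $\xi_j=b_j$. For almost every $z$, $-S'(z)=\sum_jq_j\phi(b_j)/s_j$.

We now use an argument of \citet{Nazarov2003}. Write $\xi_j=v_j'W$, and view $\{\max_{j\ne a}T_j\le z\}$ as a polyhedron in the space of $W$. Consider the outside points whose nearest point in the polyhedron makes the $j$-th constraint tight and all others strict. These sets are disjoint, and the $j$-th has probability $q_j\Pb(b_j)$. Thus $S(z)\ge\sum_jq_j\Pb(b_j)$, and
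\[
-\frac{S'(z)}{S(z)}\le\max_j\frac{(b_j)_++1}{s_j}\le z+\frac1s,
\]
because $b_j/s_j\le z(1-r_j)/s_j^2\le z$. Integrating from $\sqrt{t^2-x}$ to $t$ gives
\[
\log\frac{S(\sqrt{t^2-x})}{S(t)}\le\frac x2+\frac{x}{ts}\le\frac x2+\sqrt x .
\]
The conditional probability that $a$ does not lead by $x$ is at most $2S(\sqrt{t^2-x})$. Averaging over $T_a$ completes the proof. \qed

\subsection*{S5. Proof of Proposition \ref{prop:bayes}}

If $\pi_{kj}/(1-\pi_{kj})\ge K>1$, then $j$ leads by $2c_k^{-1}\log K\ge2\log K$. Theorem \ref{thm:main} gives the upper bound in (i).

For the lower bound, use (\ref{eq:star}) with $b=b_N$ and $d=2(b-1)$. The posterior weights are proportional to $L_j=e^{d(\xi_j-b)}$ for the proxies, and to $e^{-d}$ for the causal variant. The probability that exactly one $\xi_j$ exceeds $b$, and that its weight exceeds $3K$, tends to $e^{-1}(3K)^{-1/2}$. Moreover,
\[
N\,E[L_1;\xi_1\le b]=Ne^{d^2/2-db}\,\Pb(d-b)\le N\phi(b)/(b-2)\to1 .
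\]
Given that event, Markov's inequality shows that all other weights sum to less than $3$ with probability at least $2/3-o(1)$. Finally, $\tfrac23e^{-1}3^{-1/2}>1/8$.

For (ii), $K_{43}>1$ means $\Pi>1/2$. Each $\pi_k^*=\max_j\pi_{kj}$ is at least $\Pi$. If the lead variants differed, we would have $\Pi\le\pi_1^*(1-\pi_2^*)+(1-\pi_1^*)\pi_2^*<1/2$. So they coincide, and $\pi_k^*/(1-\pi_k^*)\ge K_{43}$ gives $\Lambda_k\ge2\log K_{43}$ for both traits. Validity follows from Theorem \ref{thm:coloc}(i), since $p_{\rm shared}$ is continuous and decreasing. \qed

\subsection*{S6. Proofs of Proposition \ref{prop:ties} and Theorem \ref{thm:multi}}

Both proofs use the random sampling device of \citet{Clarkson1989}.

\emph{Proposition \ref{prop:ties}.} Keep $a$, and keep each other variant with probability $1/m$, independently of each other and of $T$. Suppose that $a\notin C(x)$ and $|C(x)|\le m$. With conditional probability at least $m^{-1}(1-1/m)^{m-1}\ge1/(em)$, a given lead variant is the only member of $C(x)$ that is kept. It then leads by $x$ among the kept variants. By Theorem \ref{thm:main}, applied given the kept set, the probability that a variant other than $a$ does so is at most $\psi(x)$. This proves the upper bound, and the lower bound is (\ref{eq:lower}). \qed

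\medskip
\emph{Theorem \ref{thm:multi}.} Write $T=R^{1/2}Y$, with $Y\sim N(\mu,I)$ and $\mu=R^{1/2}\theta$. Let $V_S$ be the span of the columns of $R^{1/2}$ indexed by $S$, and let $P_S$ be the projection onto it. Then $1\le\dim V_S\le s$, $\mu\in V_{S_0}$ and $Q_S=\|P_SY\|^2$. For $z\in V_S$,
\begin{equation}\label{eq:pyth}
\|Y-z\|^2=\|Y\|^2-Q_S+\|P_SY-z\|^2 .
\end{equation}
Independently of $Y$, place independent homogeneous Poisson processes on the spaces $V_S$, $S\in\mathcal M$. Choose their intensities so that a ball of radius $\sqrt x$ in $V_S$ contains $1/m$ points of that process on average. Take all these points, together with $\mu$, as candidate means.

Suppose that $S_0\notin\mathcal C(x)$ and $|\mathcal C(x)|\le m$, and let $\widehat S$ maximize $Q_S$. For each $S\in\mathcal C(x)$, consider the points of its process within distance $\sqrt x$ of $P_SY$. With conditional probability at least $e^{-1}m^{-1}(2s/x)^{s/2}$, there is exactly one such point in total, it belongs to the process of $\widehat S$, and it lies within $\sqrt{2s}$ of $P_{\widehat S}Y$.

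By (\ref{eq:pyth}), that point has squared distance at most $\|Y\|^2-Q_{\widehat S}+2s$ from $Y$. Every other candidate, including $\mu$, has squared distance at least $\|Y\|^2-Q_{\widehat S}+x$. A candidate other than $\mu$ then beats all others by a likelihood ratio of at least $e^{(x-2s)/2}$. By Theorem \ref{thm:main}(ii), applied given the Poisson points, this has probability at most $\psi(x-2s)$. Dividing by $e^{-1}m^{-1}(2s/x)^{s/2}$ gives the result. \qed

\end{document}
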